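\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rc}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\J}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spn}[1]{\mathrm{span}\{{#1}\}}
\newcommand{\til}[1]{\widetilde{#1}}

\begin{document}

\title[Projective changes on the lightcone]{Null flag curvature and projective changes on the lightcone}
\author{Claude}
\date{Autonomous unpublished manuscript}


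\begin{abstract}
We give a short proof of the formula of Inagaki, Javaloyes and Mar\c cal for the change of the null flag curvature when a pseudo-Finsler metric is multiplied by a direction-dependent factor. The Euler--Lagrange equations show that the two geodesic sprays are projectively related on the lightcone. Differentiating this relation in two directions tangent to the cone is enough to compare the Jacobi operators. The argument works in any signature and on any conic domain, and it also gives the invariance of the null Weyl curvature.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------

The paths of light in a spacetime are determined by its lightcones, but their affine parameters depend on the metric chosen to describe those cones. In the Finslerian setting there is much freedom in this choice: a pseudo-Finsler metric $L$ has the same cones as $\til L=\varphi L$, where the nowhere vanishing factor $\varphi$ may depend on the direction. Such \emph{anisotropic conformal changes} preserve lightlike geodesics as unparametrized curves \cite{JS21}, so one expects a simple transformation law for the curvature along them.

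This law was found by Inagaki, Javaloyes and Mar\c cal \cite[Theorem~5.3]{IJM} for the null flag curvature, their extension of the null sectional curvature of Harris \cite{Har}. To avoid comparing the Chern connections of $L$ and $\til L$, they read the curvature from the fourth-order Taylor coefficient of the squared norm of a Jacobi field. They then use the reparametrization result of \cite{JS21}, transfer Jacobi fields and their initial data from one metric to the other, invert the change of parameter to third order, and compose the resulting expansions.

Here we prove the same statement (Theorem~\ref{main}) without any of these steps. The Jacobi operator depends only on the coefficients $G$ of the geodesic spray, and on the lightcone these change by
\begin{equation*}
\til G=G+\rho\, y ,
\end{equation*}
where $y$ is the velocity and $2\rho$ is the logarithmic derivative of $\varphi$ along geodesics (Lemma~\ref{sprays}). In general this identity is false away from the cone. However, the vertical and horizontal lifts of a vector in a null flag are both tangent to the cone, and the derivatives along these two lifts are all that we need. The difference of the Jacobi operators splits into three terms, each of which is evaluated in one line (Proposition~\ref{operators}). Neither the inverse of the fundamental tensor of $\til L$ nor its spray off the cone is ever computed.

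The model for this computation is the classical formula for the curvatures of two sprays that are projectively related on an open set; see \cite[Lemma~12.1.2]{Shen}. The idea of studying conformal changes through the spray is also not new. Holland and Sparling, who treat the spray and its Ehresmann connection with the Fr\"olicher--Nijenhuis calculus, proved that the trace-free part of the tidal curvature is invariant under direction-dependent rescalings \cite[\S~6, Theorem~6]{HS}. Minguzzi obtained the change of the spray, the nonlinear connection and the curvature for factors independent of the direction \cite[\S~7]{Min15}. More recently, for direction-dependent factors in Lorentzian signature, he obtained the change of the Weingarten map of a null hypersurface and of the Ricci scalar on lightlike vectors \cite[\S~5.3]{Min26}. Our contribution is to carry out the projective computation inside the cone. This gives the trace and the trace-free part together, in every signature, using only the product rule and Euler's theorem on homogeneous functions. None of the results quoted in this introduction is used in the proofs.

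Section~\ref{prelim} fixes the notation and recalls standard facts about a single pseudo-Finsler metric. Section~\ref{conformal} contains the proof of the theorem. In Section~\ref{weyl} we deduce the invariance of the null Weyl curvature.

%--------------------------------------------------------------------
\section{Preliminaries on pseudo-Finsler metrics and sprays}
\label{prelim}
%--------------------------------------------------------------------

\subsection{Lightcone and null flag curvature}

Let $M$ be a manifold of dimension $n$, let $\pi:TM\to M$ be the projection, and let $A\subset TM\setminus\mathbf 0$ be an open set, invariant under positive rescalings, with $\pi(A)=M$. A \emph{pseudo-Finsler metric} is a smooth function $L:A\to\R$, positively homogeneous of degree two, whose fundamental tensor $g_v$ (one half of the fiber Hessian of $L$ at $v$) is nondegenerate for all $v\in A$. We write
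\begin{equation*}
\Cone=L^{-1}(0),\qquad v^\perp=\{u\in T_{\pi(v)}M: g_v(v,u)=0\} .
\end{equation*}
Since $g_v(v,v)=L(v)$, every $v$ in the \emph{lightcone} $\Cone$ belongs to $v^\perp$.

Let $\nabla$ be the Chern connection of $L$, with curvature tensor $R$ and \emph{Jacobi operator} $\J_v(w)=R_v(w,v)v$. If $v\in\Cone$, $w\in v^\perp$ and $g_v(w,w)\neq0$, then $\spn{v,w}$ is called a \emph{null flag} with flagpole $v$, and its \emph{null flag curvature} \cite[Definition~4.1]{IJM} is
\begin{equation*}
\K_v(w)=\frac{g_v(\J_v(w),w)}{g_v(w,w)} .
\end{equation*}

\subsection{Geodesic spray and Jacobi operator}

All our statements are local, so we work in natural coordinates $(x,y)$ on $TM$. The subscripts $x$ and $y$ denote partial derivatives, arranged as a row for a scalar function and as a Jacobian matrix for a vector-valued one. Thus, at $v\in A$, we have $L_yu=2g_v(v,u)$ and $L_{yy}=2g_v$. Vector fields act on rows and matrices entry by entry.

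If $\Gamma^k_{ij}$ are the Christoffel symbols of $\nabla$, put $2G^k=\Gamma^k_{ij}y^iy^j$ and
\begin{equation*}
S=y^i\frac{\partial}{\partial x^i}-2G^i\frac{\partial}{\partial y^i},\qquad
\Delta=y^i\frac{\partial}{\partial y^i},\qquad N=G_y .
\end{equation*}
The functions $G$ and $N$ are positively homogeneous of degrees two and one, respectively. Geodesics are the solutions of $\ddot\gamma+2G(\dot\gamma)=0$, so the \emph{spray} $S$ differentiates along them: $\frac{\dd}{\dd t}f(\dot\gamma)=(Sf)(\dot\gamma)$. The anisotropic derivative of a function $f$ on $A$ is $\nabla_uf=(f_x-f_yN)u$. Since the velocity of a geodesic is parallel, the quantities denoted in \cite{IJM} by $\nabla_vf(v)$ and $\nabla^2_vf(v)=(\nabla\nabla f)_v(v,v)$ are
\begin{equation}
\label{nablaS}
\nabla_vf(v)=(Sf)(v),\qquad \nabla^2_vf(v)=(S^2f)(v) .
\end{equation}

We use three textbook facts, which require only that $g$ be nondegenerate. See \cite[Chapter~2]{BCS} and \cite{Shen}, and \cite{Jav14,Jav20,JS15} for the pseudo-Finsler setting.
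\begin{enumerate}[label=(\alph*)]
\item Geodesics satisfy the Euler--Lagrange equations of $L$, that is,
\begin{equation}
\label{EL}
S(L_y)=L_x .
\end{equation}
\item The covariant derivative $X'=D^{\dot\gamma}_\gamma X$ of a vector field along a geodesic $\gamma$ is compatible with $g_{\dot\gamma}$, and it is given by
\begin{equation}
\label{cov}
X'=\dot X+N(\dot\gamma)X .
\end{equation}
\item The Jacobi operator is given by Berwald's formula
\begin{equation}
\label{Berwald}
\J=2G_x-S(N)-N^2 .
\end{equation}
\end{enumerate}
To check the conventions in \eqref{Berwald}, linearize the geodesic equation to get $\ddot J+2G_xJ+2N\dot J=0$. By \eqref{cov}, this reads $J''+(2G_x-S(N)-N^2)J=0$, and it must agree with the Jacobi equation $J''+\J_{\dot\gamma}(J)=0$.

The following identities are also well known. We include their proof for completeness.

\begin{lemma}
\label{basic}
On $A$ we have $S(L)=0$, $L_x=L_yN$ and $L_y\J=0$. In particular, $\J_v$ takes values in $v^\perp$.
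\end{lemma}

\begin{proof}
Applying $S$ to $2L=L_yy$ and using \eqref{EL}, we find $2S(L)=L_xy-2L_yG=S(L)$, so $S(L)=0$. The derivatives of this equation in $y$ and in $x$ are
\begin{equation*}
S(L_y)+L_x=2L_yN,\qquad S(L_x)=2L_yG_x .
\end{equation*}
By \eqref{EL}, the first one says that $L_x=L_yN$. The second one then gives $2L_yG_x=S(L_yN)=L_y(N^2+S(N))$, which is $L_y\J=0$.
\end{proof}

\subsection{Directions tangent to the lightcone}

As $L_y$ never vanishes, $\Cone$ is a smooth hypersurface of $A$ whenever it is nonempty. A vector with components $(\xi,\eta)$ is tangent to it exactly when $L_x\xi+L_y\eta=0$. By Lemma~\ref{basic}, for $v\in\Cone$ and $w\in v^\perp$,
\begin{equation}
\label{tangent}
S,\quad (0,w)\quad\text{and}\quad (w,-Nw)\quad\text{are tangent to $\Cone$ at $v$.}
\end{equation}
Hence an identity that holds only on $\Cone$ may be differentiated in these directions.

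%--------------------------------------------------------------------
\section{Null flag curvature under an anisotropic conformal change}
\label{conformal}
%--------------------------------------------------------------------

Let $L$ and $\til L=\varphi L$ be pseudo-Finsler metrics on $A$, where $\varphi:A\to\R$ is smooth, nowhere zero and positively homogeneous of degree zero. Its sign plays no role. A tilde marks the objects associated with $\til L$, and we set
\begin{equation*}
\rho=\frac{S\varphi}{2\varphi} .
\end{equation*}
We first compare the fundamental tensors and the sprays. Part (ii) below is the infinitesimal form of the invariance of lightlike geodesics \cite[Proposition~3.4]{JS21}.

\begin{lemma}
\label{sprays}
At every $v\in\Cone$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the hyperplane $v^\perp$ is the same for both metrics, and $\til g_v=\varphi(v)g_v$ on $v^\perp\times v^\perp$;
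\item $\til G=G+\rho y$, or equivalently, $\til S=S-2\rho\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the product rule,
\begin{equation}
\label{firstjet}
\til L_x=\varphi L_x,\qquad \til L_y=\varphi L_y\qquad\text{on }\Cone .
\end{equation}
Thus $L_y$ and $\til L_y$ have the same kernel $v^\perp$ at $v$. Let $u,w\in v^\perp$. Differentiating the second identity along $(0,w)$ and evaluating on $u$, we get $\til g_v(w,u)=\varphi(v)g_v(w,u)$, because $L_yu=0$. This proves (i).

Differentiating the same identity along $S$, and using \eqref{EL} and \eqref{firstjet}, we get
\begin{equation*}
S(\til L_y)=(S\varphi)L_y+\varphi L_x=2\rho\til L_y+\til L_x=(2\rho\Delta+\til S)(\til L_y) .
\end{equation*}
The last step uses Euler's theorem and \eqref{EL} for $\til L$. Since $S-2\rho\Delta-\til S$ has components $\bigl(0,2(\til G-G-\rho y)\bigr)$, it follows that $\til L_{yy}(\til G-G-\rho y)=0$. The matrix $\til L_{yy}$ is invertible, so (ii) holds.
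\end{proof}

\begin{proposition}
\label{operators}
If $v\in\Cone$ and $w\in v^\perp$, then, for some $\mu\in\R$,
\begin{equation}
\label{operatorEq}
\til\J_v(w)=\J_v(w)+(\rho^2-S\rho)(v)\,w+\mu v .
\end{equation}
\end{proposition}

\begin{proof}
Put $Q=\til G-G$ and $B=Q_y=\til N-N$. On $\Cone$, Lemma~\ref{sprays} and Euler's theorem give
\begin{equation*}
Q=\rho y,\qquad By=2\rho y,\qquad \til S(\til N)=S(\til N)-2\rho\til N .
\end{equation*}
Subtracting the two instances of \eqref{Berwald}, we obtain on $\Cone$
\begin{equation}
\label{three}
\begin{aligned}
\til\J-\J&=2Q_x-S(B)+2\rho(N+B)-NB-BN-B^2\\
&=2\,(Q_x-BN+\rho N)-\bigl(S(B)+NB-BN\bigr)+(2\rho I-B)B .
\end{aligned}
\end{equation}

Let $\gamma$ be the geodesic of $L$ with $\dot\gamma(0)=v$, and let $W$ be the parallel field along it with $W(0)=w$. Then $\dot\gamma\in\Cone$, $W\in\dot\gamma^\perp$ and $\dot W=-NW$, where functions on $A$ are now evaluated at $\dot\gamma$. By \eqref{tangent}, we may differentiate $Q=\rho y$ along $(0,W)$ and along $(W,-NW)$. This gives
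\begin{equation*}
BW=\rho W+a\dot\gamma,\qquad Q_xW-BNW=-\rho NW+b\dot\gamma ,
\end{equation*}
with $a=\rho_yW$ and $b=(\rho_x-\rho_yN)W$. Since $W'=0$, $(\dot\gamma)'=0$ and $B\dot\gamma=2\rho\dot\gamma$, the three terms of \eqref{three} act on $W$ as follows:
\begin{align*}
(Q_x-BN+\rho N)W&=b\dot\gamma,\\
\bigl(S(B)+NB-BN\bigr)W&=(BW)'=(S\rho)W+\dot a\dot\gamma,\\
(2\rho I-B)BW&=\rho\,(2\rho I-B)W=\rho^2W-\rho a\dot\gamma .
\end{align*}
At $t=0$ we obtain \eqref{operatorEq}, with $\mu=(2b-\dot a-\rho a)|_{t=0}$.
\end{proof}

The transformation law of \cite[Theorem~5.3]{IJM} follows by pairing \eqref{operatorEq} with $w$.

\begin{theorem}[Inagaki--Javaloyes--Mar\c cal]
\label{main}
Suppose that $L$ and $\til L=\varphi L$ are anisotropically conformal pseudo-Finsler metrics, and let $\nabla$ be the Chern connection of $L$. The two metrics have the same null flags, and every null flag $\spn{v,w}$ with flagpole $v$ satisfies
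\begin{equation}
\label{mainEq}
\til\K_v(w)=\K_v(w)-\frac12\,\frac{\nabla^2_v\varphi(v)}{\varphi(v)}+\frac34\,\frac{(\nabla_v\varphi(v))^2}{\varphi(v)^2} .
\end{equation}
\end{theorem}

\begin{proof}
The null flags agree by Lemma~\ref{sprays}(i). Both $w$ and, by Lemma~\ref{basic}, $\til\J_v(w)$ lie in $v^\perp$, where $\til g_v=\varphi(v)g_v$. Hence \eqref{operatorEq} and $g_v(v,w)=0$ give
\begin{equation*}
\til\K_v(w)=\frac{g_v(\til\J_v(w),w)}{g_v(w,w)}=\K_v(w)+(\rho^2-S\rho)(v) .
\end{equation*}
By the definition of $\rho$,
\begin{equation*}
\rho^2-S\rho=\frac{(S\varphi)^2}{4\varphi^2}-\frac{S^2\varphi}{2\varphi}+\frac{(S\varphi)^2}{2\varphi^2}
=-\frac12\,\frac{S^2\varphi}{\varphi}+\frac34\,\frac{(S\varphi)^2}{\varphi^2} ,
\end{equation*}
and \eqref{mainEq} follows from \eqref{nablaS}.
\end{proof}

\begin{remark}
If $\dot\psi=\varphi(\dot\gamma)$, then $\rho^2-S\rho$ equals $-\frac12$ times the Schwarzian derivative of $\psi$ along $\gamma$. Thus \eqref{mainEq} has the form of the reparametrization rule for the Jacobi endomorphism of a fanning curve \cite{AD}; see \cite{JV} for fanning curves in pseudo-Finsler geometry. The proof above does not need that theory.
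\end{remark}

%--------------------------------------------------------------------
\section{Invariance of the null Weyl curvature}
\label{weyl}
%--------------------------------------------------------------------

Proposition~\ref{operators} is the operator identity of \cite[Corollary~5.4]{IJM}, here obtained without polarization and with an explicit coefficient $\mu$. It leads directly to the invariance results of \cite[Theorem~6]{HS} and \cite[Corollary~6.3]{IJM} for pseudo-Finsler metrics. Assume that $n\geq3$, and for $v\in\Cone$ put
\begin{equation*}
\rc(v)=\tr\J_v,\qquad \W_v=\J_v-\tfrac{1}{n-2}\rc(v)\,I .
\end{equation*}

\begin{corollary}
For every $v\in\Cone$,
\begin{equation*}
\til{\rc}(v)=\rc(v)+(n-2)(\rho^2-S\rho)(v),
\end{equation*}
and $\W_v$ and $\til\W_v$ induce the same endomorphism of $v^\perp/\spn{v}$.
\end{corollary}

\begin{proof}
Each of $\J_v$ and $\til\J_v$ takes values in $v^\perp$ and annihilates $v$. Its trace is therefore that of the map it induces on $v^\perp/\spn{v}$, a space of dimension $n-2$. By \eqref{operatorEq}, the two induced maps differ by $(\rho^2-S\rho)(v)$ times the identity. Both claims follow.
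\end{proof}

\end{document}
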